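\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fin}{\hfill$\diamond$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Cs}{C^\infty_{0,\sigma}(\Omega)}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of the Helmholtz decomposition\\ in Morrey and block spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ferreira and Santana on the Helmholtz
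decomposition of Morrey, Zorko and block spaces over $\R^n$, $\R^n_+$, and
bounded or exterior $C^1$ domains, for the full range of indices. An integration
by parts and Sobolev's inequality show that the classical Helmholtz projection
of Lebesgue spaces satisfies an off-diagonal estimate. The theorem follows from
this estimate by summing a geometric series and taking adjoints. We need no
weights, and no extension, compactness or Bogovskii theorem in Morrey-type
spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The Helmholtz decomposition of a vector field $\bu$ on a domain
$\Omega\subset\R^n$ is a splitting
\[
\bu=\nabla p+\bw,
\]
in which $\bw$ has zero divergence and, in a weak sense, zero normal component
on $\partial\Omega$. The projection $\bP:\bu\mapsto\bw$ removes the pressure
from the Navier--Stokes equations. To study these equations in a given function
space, one therefore wants to know that $\bP$ is bounded there, and to identify
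its kernel and range.

In $L^r(\Omega)$, $1<r<\infty$, this was done by Fujiwara and Morimoto \cite{FM}
for smooth bounded domains, and by Simader and Sohr \cite{SS} for bounded and
exterior $C^1$ domains. Fr\"ohlich \cite{Fr} added Muckenhoupt weights. In Morrey
spaces over $\R^n$, the boundedness of $\bP$ is due to Kato \cite{Ka}. Ferreira
and Santana \cite{FS} treated Morrey, Zorko and block spaces over domains. They
carry out the localization and flattening scheme of \cite{SS} anew in Zorko
spaces. This requires Morrey-type versions of singular and fractional integral
bounds, Stein's extension theorem, the Rellich--Kondrachov theorem, Poincar\'e's
inequality and Bogovskii's theorem. Their argument also invokes the $L^r$
decomposition of \cite{SS} and a weighted uniqueness result from \cite{Fr}.

Here we show that the unweighted $L^r$ decomposition is the only elliptic theory
one needs. The main step is Lemma \ref{lem:off}: if $\bu$ vanishes in a ball,
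then $\bP\bu$ has arbitrarily high integrability in the concentric ball of half
the radius, with a scale-invariant bound. One computation proves this for all
balls and all four types of domain. The lemma gives the Morrey bound for $\bP$,
and it also shows that $\bP$ annihilates every gradient in the Morrey space.
What remains is elementary duality.

Several ideas are borrowed. The link between $L^r$ bounds for such projections
and local higher integrability of gradients of harmonic functions appears in
Shen \cite{Sh} and Auscher and Coulhon \cite{AC}. For the Neumann problem, see
Geng and Shen \cite[Section 2]{GS}, who note that in bounded $C^1$ domains a
reverse H\"older inequality follows from solvability with $L^r$ boundary data.
Lemma \ref{lem:off} is an estimate of this kind, starting from exponents
arbitrarily close to $1$. Its proof uses the familiar device of absorbing a term
by means of a high power of a cutoff. Splitting a function into near and far
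parts is the usual way to obtain Morrey bounds (see, e.g., \cite{CF,Ka}), and the
passage from Zorko spaces to the other two by adjoints follows \cite{FS}. One
could also approach the Morrey bound by extrapolation \cite{DR} from weighted
estimates. That would move the work into the weighted theory of \cite{Fr}, with
constants uniform in the weight, none of which is needed below.

\subsection{Statement of the main result}

Throughout, $n\ge3$, $1<q<\infty$, $0\le\lambda<n$, and $\Omega$ is $\R^n$,
$\R^n_+$, or a bounded or exterior domain with $C^1$ boundary.\footnote{We take
$\Omega$ connected. This is no restriction: an open set with compact $C^1$
boundary has finitely many components, at positive distance from each other, and
all the spaces below split accordingly.} We write
$\Omega_R(x):=\Omega\cap B(x,R)$ and $q':=q/(q-1)$. Scalar and vector-valued
spaces are denoted alike.

\begin{definition}[Morrey, Zorko and Block Spaces]
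The Morrey space $M_{q,\lambda}$ consists of the measurable $f$ on $\Omega$ with
\[
\|f\|_{M_{q,\lambda}}:=\sup_{x\in\Omega,\ R>0}
R^{-\lambda/q}\|f\|_{L^q(\Omega_R(x))}<\infty .
\]
The Zorko space $\mathring M_{q,\lambda}$ is the closure of
$C_0^\infty(\overline\Omega)$ in this norm. A $(q,\lambda)$-block is a function
$b$ supported in some $\overline{\Omega_R(x)}$, $x\in\Omega$, with
$\|b\|_{L^q(\Omega)}\le R^{-\lambda/q'}$. The block space $H_{q,\lambda}$
consists of the sums $\sum c_jb_j$ of blocks with $\{c_j\}\in\ell^1$, normed by
the infimum of $\sum|c_j|$ over all such representations.
\end{definition}

With the pairing given by integration, and up to equivalence of norms,
\begin{equation}\label{eq:dual}
(\mathring M_{q,\lambda})^*=H_{q',\lambda},\qquad
(H_{q',\lambda})^*=M_{q,\lambda}.
\end{equation}
See \cite{Zo,AX,SDH} for $\R^n$; the case of $\Omega$ follows by extension by
zero. These standard identifications fix the meaning of the weak-star
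topologies, annihilators and adjoints in what follows.

\begin{definition}[Solenoidal and Irrotational Fields]
Let $X$ be one of the above spaces or $L^r=L^r(\Omega)$, $1<r<\infty$. We set
\[
GX:=\{\nabla p\in X: p\in W^{1,1}_{\loc}(\overline\Omega)\},\qquad
\Cs:=\{\bw\in C_0^\infty(\Omega)^n:\nabla\cdot\bw=0\}.
\]
The space $SX$ is the norm closure of $\Cs$ if $X$ is a Zorko or Lebesgue space,
and its weak-star closure if $X$ is a block or Morrey space.
\end{definition}

The following is \cite[Theorem 1.4]{FS}.

\begin{theorem}[Helmholtz Decomposition]\label{thm:main}
Each of the spaces $X=\mathring M_{q,\lambda}$, $H_{q,\lambda}$, $M_{q,\lambda}$
carries a bounded projection $\bP_X$ with kernel $GX$ and range $SX$.
Equivalently,
\[
X=GX\oplus SX
\]
algebraically and topologically. Furthermore,
\begin{itemize}
\item $SM_{q,\lambda}=(GH_{q',\lambda})^\perp$,
$GM_{q,\lambda}=(SH_{q',\lambda})^\perp$ and
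$\bP_{M_{q,\lambda}}=(\bP_{H_{q',\lambda}})^*$;
\item $SH_{q,\lambda}=(G\mathring M_{q',\lambda})^\perp$,
$GH_{q,\lambda}=(S\mathring M_{q',\lambda})^\perp$ and
$\bP_{H_{q,\lambda}}=(\bP_{\mathring M_{q',\lambda}})^*$.
\end{itemize}
\end{theorem}

\subsection{Organization of the manuscript}

Section \ref{sec:prelim} states the classical facts that we quote, all of which
concern unweighted Lebesgue spaces. Section \ref{sec:aux} contains the
off-diagonal estimate and its two consequences. Theorem \ref{thm:main} is deduced
in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$,
$\langle\bu,\bv\rangle:=\int_\Omega\bu\cdot\bv$, and $r^*:=nr/(n-r)$ for
$1<r<n$. We put $d:=\mathrm{diam}(\Omega)$, with $d^{-1}=0$ if $\Omega$ is
unbounded. The kernel and range of an operator $T$ are $N(T)$ and $R(T)$.
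Constants $c$ depend only on $\Omega$ and the indices involved.

Let $m:=nq/(n-\lambda)\ge q$. H\"older's inequality gives
$\|f\|_{M_{q,\lambda}}\le c\|f\|_m$. Since $C_0^\infty(\Omega)$ is dense in
$L^m$, which contains $C_0^\infty(\overline\Omega)$, it follows that
\begin{equation}\label{eq:emb}
C_0^\infty(\Omega)\text{ is dense in }\mathring M_{q,\lambda},\qquad
SL^m\subset S\mathring M_{q,\lambda}.
\end{equation}
H\"older's inequality on each block shows that $fg\in L^1(\Omega)$ for
$f\in M_{q,\lambda}$ and $g\in H_{q',\lambda}$. In particular,
$H_{q',\lambda}\subset L^1_{\loc}(\overline\Omega)$.

\subsection{Classical Results in Lebesgue Spaces}

\begin{proposition}[Helmholtz Decomposition in $L^r$]\label{prop:Lr}
For $1<r<\infty$ there is a bounded projection $\bP_r$ on $L^r$ with kernel
$GL^r$ and range $SL^r$. Moreover, $\bP_r=\bP_t$ on $L^r\cap L^t$ for
$1<r,t<\infty$.
\end{proposition}

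See \cite{SS} for bounded and exterior domains, and \cite[Section III.1]{Ga} for
$\R^n$ and $\R^n_+$. By the definition of $SL^r$,
\begin{equation}\label{eq:orth}
\langle\bw,\nabla\phi\rangle=0,\qquad \bw\in SL^r,\quad\nabla\phi\in GL^{r'},
\end{equation}
and hence
\begin{equation}\label{eq:sym}
\langle\bP_r\bu,\bh\rangle=\langle\bP_r\bu,\bP_{r'}\bh\rangle
=\langle\bu,\bP_{r'}\bh\rangle,\qquad \bu\in L^r,\quad\bh\in L^{r'}.
\end{equation}
As the projection does not depend on the exponent,\footnote{This standard fact
can be read off, for instance, from \cite[Theorem 1.2]{FKS}: in a uniformly $C^1$
domain, every field in $L^2\cap L^r$, $r\ge2$, is the sum of one in
$GL^2\cap GL^r$ and one in $SL^2\cap SL^r$. Thus $\bP_r=\bP_2$ on
$C_0^\infty(\Omega)^n$ for $r\ge2$, and then for $r<2$ by \eqref{eq:sym}. Finally,
$C_0^\infty(\Omega)^n$ is dense in $L^r\cap L^t$.} we denote it by $\bP$.

\begin{proposition}[De Rham's Lemma and Sobolev's Inequality]\label{prop:pot}
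\mbox{}
\begin{itemize}
\item[(I)] Let $1\le r<\infty$. A field $\bv\in L^r_{\loc}(\overline\Omega)$ is
orthogonal to $\Cs$ if and only if $\bv=\nabla p$ for some
$p\in W^{1,r}_{\loc}(\overline\Omega)$.
\item[(II)] Let $1<r<n$. Every element of $GL^r$ can be written as $\nabla p$
with $\|p\|_{r^*}\le c\|\nabla p\|_r$.
\end{itemize}
\end{proposition}

For these facts see \cite[Lemma III.1.1 and Sections II.5--II.6]{Ga}. In (II),
the half-space reduces to $\R^n$ by even reflection. We shall also use the form
\begin{equation}\label{eq:sob}
\|f\|_{r^*}\le c\left(\|\nabla f\|_r+d^{-1}\|f\|_r\right),\qquad
f\in W^{1,r}(\Omega),\quad 1<r<n.
\end{equation}
For bounded $\Omega$ this is the usual embedding. For unbounded $\Omega$ it
follows from (II), since the only constant in $L^r+L^{r^*}$ is zero.

\section{Auxiliary Results}\label{sec:aux}

\subsection{An Off-Diagonal Estimate}

\begin{lemma}\label{lem:off}
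Let $1<a<n$ and $a^*<s<\infty$. If $x_0\in\R^n$, $\rho>0$, and $\bu\in L^a$
vanishes in $\Omega_{2\rho}(x_0)$, then
\[
\|\bP\bu\|_{L^s(\Omega_\rho(x_0))}\le c\,\rho^{n/s-n/a}\|\bu\|_a .
\]
\end{lemma}

\noindent\textbf{Proof.}
We may assume that $\rho\le d$, since otherwise $\Omega_\rho(x_0)$ is empty or
$\bu=0$. By truncation and Fatou's lemma, we may also assume that $\bu$ is
bounded and has bounded support. Propositions \ref{prop:Lr} and \ref{prop:pot}
then give
\[
\bu=\nabla p+\bw,\qquad \bw=\bP\bu,\qquad \|p\|_{a^*}+\|\bw\|_a\le c\|\bu\|_a,
\]
with $\bw\in SL^t$ and $p\in W^{1,t}_{\loc}(\overline\Omega)$ for every
$1<t<\infty$. Set
\[
\eta(x):=\max\{2\rho-|x-x_0|,0\},\qquad F:=|p|+\eta|\bw|,\qquad
k:=\frac na-\frac ns,\qquad \frac1r:=\frac1s+\frac1n .
\]
Then $k>1$, both $r$ and $s'$ lie in $(1,n)$, $r^*=s$ and $(s')^*=r'$. Also
$|\nabla\eta|\le1$, $\eta\le2\rho\le 2d$, and $\nabla p=-\bw$ wherever $\eta>0$.
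We claim that
\begin{equation}\label{eq:gain}
\|\eta^kF\|_s\le c\|\eta^{k-1}F\|_r .
\end{equation}

Since $|\nabla(\eta^kp)|+d^{-1}|\eta^kp|\le(k+2)\eta^{k-1}F$, inequality
\eqref{eq:sob} gives
\begin{equation}\label{eq:p}
\|\eta^kp\|_s\le c\|\eta^{k-1}F\|_r .
\end{equation}
It remains to estimate $\zeta\bw$, where $\zeta:=\eta^{k+1}$. Given
$\bh\in L^{s'}$, write $\bh=\bP\bh+\nabla\phi$ with
$\|\bP\bh\|_{s'}+\|\phi\|_{r'}\le c\|\bh\|_{s'}$. We have
$\nabla(\zeta p)\in GL^s$ and $\nabla(\zeta\phi)\in GL^{s'}$, so
$\langle\nabla(\zeta p),\bP\bh\rangle=\langle\bw,\nabla(\zeta\phi)\rangle=0$ by
\eqref{eq:orth}. Therefore
\[
\langle\zeta\bw,\bh\rangle
=-\langle\zeta\nabla p,\bP\bh\rangle+\langle\bw,\zeta\nabla\phi\rangle
=\langle p\nabla\zeta,\bP\bh\rangle-\langle\bw,\phi\nabla\zeta\rangle .
\]
As $|\nabla\zeta|\le(k+1)\eta^k$, taking the supremum over $\|\bh\|_{s'}\le1$
yields
\[
\|\eta^{k+1}\bw\|_s\le c\left(\|\eta^kp\|_s+\|\eta^k\bw\|_r\right).
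\]
Together with \eqref{eq:p}, this proves \eqref{eq:gain}.

Now $\eta^{k-1}F=(\eta^kF)^{1-1/k}F^{1/k}$, and our choice of $k$ means that
$\frac1r=\frac{1-1/k}{s}+\frac{1/k}{a}$. By \eqref{eq:gain} and H\"older's
inequality,
\[
\|\eta^kF\|_s\le c\,\|\eta^kF\|_s^{1-1/k}\,
\|F\|_{L^a(\Omega_{2\rho}(x_0))}^{1/k}.
\]
The left side is finite, so
\[
\|\eta^kF\|_s\le c\|F\|_{L^a(\Omega_{2\rho}(x_0))}
\le c\rho\left(\|p\|_{a^*}+\|\bw\|_a\right)\le c\rho\|\bu\|_a .
\]
The lemma follows because $\eta^kF\ge\rho^{k+1}|\bw|$ in $\Omega_\rho(x_0)$.
\fin

\subsection{Consequences in Morrey Spaces}

Fix $\chi\in C_0^\infty(B(0,4))$ with $\chi=1$ in $B(0,2)$, and let
$\chi_\rho(x):=\chi(x/\rho)$. The first part of the next proposition will give
the existence of the decomposition, and the second its uniqueness.

\begin{proposition}\label{prop:morrey}
\mbox{}
\begin{itemize}
\item[(I)] $\|\bP\bu\|_{M_{q,\lambda}}\le c\|\bu\|_{M_{q,\lambda}}$ for all
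$\bu\in C_0^\infty(\Omega)^n$.
\item[(II)] If $\nabla p\in GM_{q,\lambda}$, then $\bP(\chi_\rho\nabla p)\to0$ in
$L^q_{\loc}(\overline\Omega)$ as $\rho\to\infty$.
\end{itemize}
\end{proposition}

\noindent\textbf{Proof.}
Choose $1<a<\min\{q,n\}$ and $\max\{a^*,m\}<s<\infty$. Then
\[
\beta:=\frac nq-\frac ns>\frac nq-\frac nm=\frac\lambda q .
\]
Let $A_\rho(x_0):=\{x\in\Omega:2\rho<|x-x_0|<4\rho\}$. If $\bv\in L^q$ vanishes
outside $A_\rho(x_0)$ and $R\le\rho$, then Lemma \ref{lem:off} and two
applications of H\"older's inequality give
\begin{equation}\label{eq:decay}
\|\bP\bv\|_{L^q(\Omega_R(x_0))}\le cR^\beta\rho^{n/s-n/a}\|\bv\|_a
\le c(R/\rho)^\beta\|\bv\|_q .
\end{equation}

(I) Given $x_0\in\Omega$ and $R>0$, split $\bu$ into its restrictions to
$\Omega_{2R}(x_0)$ and to the sets $A_{2^jR}(x_0)$, $j\ge0$. Only finitely many
pieces are non-zero. Using the $L^q$ bound for the first piece and
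\eqref{eq:decay} for the others, we get
\[
\|\bP\bu\|_{L^q(\Omega_R(x_0))}
\le c\Big((2R)^{\lambda/q}+\sum_{j\ge0}2^{-j\beta}(2^{j+2}R)^{\lambda/q}\Big)
\|\bu\|_{M_{q,\lambda}}
\le cR^{\lambda/q}\|\bu\|_{M_{q,\lambda}} .
\]

(II) If $\Omega$ is bounded, then $\chi_\rho\nabla p=\nabla p\in GL^q$ for large
$\rho$, and $\bP$ annihilates it. Otherwise, for large $\rho$, the set
$A_\rho(0)$ is the dilate by $\rho$ of a fixed annulus or half-annulus. We have
$p\in W^{1,q}_{\loc}(\overline\Omega)$ by Proposition \ref{prop:pot}(I). Let
$p_\rho$ be the mean of $p$ over $A_\rho(0)$ and
$\bv_\rho:=(p-p_\rho)\nabla\chi_\rho$. This field vanishes outside $A_\rho(0)$,
and the ordinary Poincar\'e inequality, rescaled, gives
\[
\|\bv_\rho\|_q\le c\|\nabla p\|_{L^q(A_\rho(0))}
\le c\rho^{\lambda/q}\|\nabla p\|_{M_{q,\lambda}} .
\]
Since $\chi_\rho\nabla p+\bv_\rho=\nabla\big(\chi_\rho(p-p_\rho)\big)\in GL^q$,
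we have $\bP(\chi_\rho\nabla p)=-\bP\bv_\rho$. For fixed $R$, estimate
\eqref{eq:decay} now shows that
\[
\|\bP(\chi_\rho\nabla p)\|_{L^q(\Omega_R(0))}
\le cR^\beta\rho^{\lambda/q-\beta}\|\nabla p\|_{M_{q,\lambda}},
\]
which tends to zero as $\rho\to\infty$.
\fin

\section{Proof of the Main Result (Theorem \ref{thm:main})}\label{sec:proof}

Write $Z:=\mathring M_{q,\lambda}$, $H:=H_{q',\lambda}$ and $M:=M_{q,\lambda}$.
As $q$ is arbitrary, it suffices to treat these three spaces. By
\eqref{eq:dual}, $H=Z^*$ and $M=H^*$, and the canonical embedding of $Z$ in its
bidual is the inclusion $Z\subset M$.

\subsection{Helmholtz Decomposition for Zorko Spaces}

By Proposition \ref{prop:morrey}(I) and \eqref{eq:emb}, the restriction of $\bP$
to $C_0^\infty(\Omega)^n$ extends to a bounded operator $T:Z\to SZ$. It fixes
every element of $\Cs$, hence of $SZ$. Thus $T$ is a bounded projection on $Z$
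with $R(T)=SZ$, and $T^*$, $T^{**}$ are bounded projections on $H$, $M$. We claim
that
\begin{equation}\label{eq:ker}
N(T^{**})=GM .
\end{equation}

Let $\bh\in C_0^\infty(\Omega)^n$. By \eqref{eq:sym},
$\langle\bu,T^*\bh\rangle=\langle\bu,\bP\bh\rangle$ for all
$\bu\in C_0^\infty(\Omega)^n$, so $\bP\bh=T^*\bh\in H$. For $\bv\in M$, dominated
convergence and \eqref{eq:sym} then give
\[
\langle T^{**}\bv,\bh\rangle=\langle\bv,\bP\bh\rangle
=\lim_{\rho\to\infty}\langle\chi_\rho\bv,\bP\bh\rangle
=\lim_{\rho\to\infty}\langle\bP(\chi_\rho\bv),\bh\rangle .
\]
If $\bv\in GM$, the last limit is zero by Proposition \ref{prop:morrey}(II), so
$T^{**}\bv=0$. Conversely, if $T^{**}\bv=0$, the first equality shows that $\bv$
is orthogonal to $\Cs$, so $\bv\in GM$ by Proposition \ref{prop:pot}(I). This
proves \eqref{eq:ker}.

Since $T^{**}$ extends $T$, we obtain $N(T)=GM\cap Z=GZ$. Hence $\bP_Z:=T$ is the
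required projection.

\subsection{Helmholtz Decomposition for Morrey and Block Spaces}

By Proposition \ref{prop:pot}(I), $GZ$ and $GH$ consist exactly of the fields in
$Z$ and $H$ that are orthogonal to $\Cs$. In particular, $(SZ)^\perp=GH$. The
weak-star closure of a subspace is the annihilator of its preannihilator, so we
also have $SH=(GZ)^\perp$ and $SM=(GH)^\perp$.

Every bounded projection $E$ satisfies $N(E^*)=R(E)^\perp$ and
$R(E^*)=N(E)^\perp$. Applying this to $T$ and then to $T^*$, and using
\eqref{eq:ker}, we find
\begin{align*}
N(T^*)&=(SZ)^\perp=GH, & R(T^*)&=(GZ)^\perp=SH,\\
N(T^{**})&=(SH)^\perp=GM, & R(T^{**})&=(GH)^\perp=SM .
\end{align*}
Thus $\bP_H:=T^*$ and $\bP_M:=T^{**}$ have the stated kernels and ranges, and all
six duality relations hold. The proof of Theorem \ref{thm:main} is complete.
\fin

\begin{remark}
Apart from Proposition \ref{prop:Lr}, the proof only needs $\partial\Omega$ to be
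Lipschitz. Theorem \ref{thm:main} therefore also holds in every bounded convex
domain. There the $L^r$ decomposition is known for all $1<r<\infty$
\cite[Theorem 1.3]{GS}, and the projections agree because the spaces $L^r$ are
nested.
\end{remark}

\begin{remark}
The arXiv version of \cite{FS} also asserts that $GZ=(GH)^*$, in the proof of its
Theorem 4.6, and deduces in its closing remark that $GM=GZ$. These assertions are
not part of Theorem \ref{thm:main}, and they fail for $\lambda>0$. Indeed,
translate so that $0\in\Omega$, take $\psi\in C_0^\infty(\Omega)$ equal to $1$
near $0$, and let $p(x):=\psi(x)\,x_1|x|^{-(n-\lambda)/q}$. Then $\nabla p\in GM$.
By homogeneity, $R^{-\lambda/q}\|\nabla p\|_{L^q(B(0,R))}$ is a positive constant
for small $R$, whereas for an element of $Z$ this quantity tends to zero with $R$.
\end{remark}

\end{document}
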